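\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\Oup}{\Omega_1^\uparrow}
\newcommand{\Odown}{\Omega_1^\downarrow}
\newcommand{\Tup}{\Omega_2^\uparrow}
\newcommand{\Tdown}{\Omega_2^\downarrow}

\title{Ordering Reidemeister moves with a single braid word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coward's theorem that the Reidemeister moves
between two diagrams of a link can be sorted by type.
\end{abstract}

\maketitle

Reidemeister's theorem \cite{Re} says that two diagrams of the same link
are related by a finite sequence of local moves of three types,
$\Omega_1$, $\Omega_2$ and $\Omega_3$. It says nothing about the order in
which the moves occur. We shall mark a move with $\uparrow$ if it creates
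crossings and with $\downarrow$ if it removes them.

Trace \cite{Tr} showed that $\Omega_1$ moves are unnecessary for diagrams
of a knot whose winding numbers and framings agree. Building on this,
Coward \cite{Co} proved in 2006 that the moves can always be sorted.
Gold \cite{Go} later followed Coward's construction to bound the length of
a sorted sequence, and Sasaki \cite{Sa} showed that the analogous sorting
fails when only $\Omega_1$ and $\Omega_3$ moves are allowed. The purpose of
this note is to give a simpler proof of Coward's result, which is the
following.

\begin{thm}[Coward]\label{thm:1}
Let $D_1$ and $D_2$ be diagrams of a link $L$. There is a sequence of
Reidemeister moves from $D_1$ to $D_2$ consisting of four blocks, possibly
empty, whose types are
\[
\Oup,\qquad \Tup,\qquad \Omega_3,\qquad \Tdown
\]
in that order. If every component of $L$ has the same winding number and
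the same framing in $D_1$ as in $D_2$, then the first block can be taken
to be empty.
\end{thm}

Our diagrams are oriented, lie in $\mathbb{R}^2$, and are considered up to
isotopy of the plane. A circle without crossings counts as an edge. The
\emph{winding number} of a component is the number of turns made by its
tangent vector, and its \emph{framing} is the sum of the signs of its
self-crossings. Two diagrams are \emph{regularly isotopic} if they are
related by $\Omega_2$ and $\Omega_3$ moves; such moves preserve both
numbers. We write $D\nearrow E$ if $E$ is obtained from $D$ by a sequence,
possibly empty, of $\Tup$ moves.

As in \cite{Co}, the first step is a reduction to regular isotopy. This is
Trace's argument, which we include because we need it for links.

\begin{prop}\label{prop:1}
Let $D_1$ and $D_2$ be diagrams of the same link. Then $D_2$ is regularly
isotopic to a diagram obtained from $D_1$ by $\Oup$ moves. If the winding
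number and framing of each component agree in $D_1$ and $D_2$, then $D_2$
is regularly isotopic to $D_1$.
\end{prop}

\begin{proof}
The curl made by an $\Oup$ move has a \emph{type} $(\pm1,\pm1)$, namely
its contribution to the winding number and the framing. All four types
occur. We use two standard facts \cite{Tr,Ka}: by regular isotopy, a small
curl can be slid anywhere along its component, and two adjacent curls of
types $t$ and $-t$ can be cancelled (the Whitney trick).

Follow a sequence of Reidemeister moves from $D_1$ to $D_2$. We claim that
each diagram in it is regularly isotopic to $D_1$ with curls added. Moves
of types $\Omega_2$ and $\Omega_3$ preserve this property. So does an
$\Oup$ move, because the new curl can be carried back through a regular
isotopy by sliding it out of the way of each move. An $\Odown$ move is, up
to regular isotopy, the addition of a curl of the opposite type. This
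proves the claim, and with it the first statement.

If the winding numbers and framings agree, the types of the added curls
sum to zero on each component. Since $(1,1)$ and $(1,-1)$ are linearly
independent, the curls then cancel in pairs.
\end{proof}

We retain Coward's plan of following a given sequence of moves with a
larger diagram, to which only $\Tup$ moves are applied. In \cite{Co} and
\cite{Go} the surplus in the larger diagram is a hierarchy of ``tails''
and ``lollipops'', which has to be commuted past the other moves and then
dismantled by a separate construction. Here the surplus is one braid word,
inserted along a line. The word is a product of conjugates of relators, as
in the usual description of trivial words in a group \cite{LS}, so it can
be removed at once. Gathering strands into a braid in this way is
reminiscent of plat presentations \cite{Bi}, but no theorem about braids
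or plats is needed.

A \emph{word on $n$ strands} is a word in the letters
$\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}$, drawn from top to bottom as a
braid diagram in a rectangle. Its strands may be oriented in either
direction. We write $\bar g$ for the inverse of the word $g$. Inserting
$g\bar g$ into a word is a sequence of $\Tup$ moves. Every $\Omega_2$ or
$\Omega_3$ move replaces a word $u$ by a word $v$ in a rectangle, where
\begin{equation}\label{eq:uv}
\{u,v\}=\{\varnothing,\ \sigma_1^{a}\sigma_1^{-a}\}
\quad\text{or}\quad
\{u,v\}=\{\sigma_1^a\sigma_2^b\sigma_1^c,\ \sigma_2^c\sigma_1^b\sigma_2^a\},
\end{equation}
with $a,b,c\in\{\pm1\}$ and $(a,b,c)\neq\pm(1,-1,1)$. When there are
further strands on the left, the indices are shifted accordingly.

\begin{dfn}\label{def:1}
A word is \emph{collapsible} if it can be turned into the empty word by
$\Omega_3$ moves followed by $\Tdown$ moves, each being a replacement of a
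subword as in \eqref{eq:uv}.
\end{dfn}

For $u$ and $v$ as in \eqref{eq:uv}, the words $u\bar v$ and $\bar vu$ are
collapsible: replace $u$ by $v$ if the move is of type $\Omega_3$, and
then cancel. A product of collapsible words is collapsible, since we can
do the $\Omega_3$ moves in all the factors first. If $w$ is collapsible,
then so is $gw\bar g$ for any word $g$, and so is $w$ regarded as a word
on more strands.

\begin{dfn}\label{def:2}
A \emph{cut} of a diagram $D$ is a curve $\ell$, obtained from the
$x$--axis by a compactly supported isotopy of the plane, which is
transverse to $D$ and misses its crossings. Straighten $\ell$, so that $D$
meets a narrow horizontal strip around it in $n$ vertical segments. For a
collapsible word $w$ on $n$ strands, let $D[\ell,w]$ be the diagram
obtained by replacing these segments with $w$.
\end{dfn}

A collapsible word permutes its strands trivially, so $D[\ell,w]$ inherits
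an orientation from $D$. By Definition~\ref{def:1}, it can be turned into
$D$ by $\Omega_3$ moves followed by $\Tdown$ moves.

We shall move a cut in two ways, shown in Figure~\ref{F:1}. Neither of
them changes $D$.

\begin{dfn}\label{def:3}
Let $\eta$ be an embedded arc from a point of $\ell\setminus D$ to an
interior point of an edge of $D$, with interior disjoint from $D\cup\ell$.
To \emph{push} $\ell$ along $\eta$ is to drag a thin finger of $\ell$
along $\eta$ and just across that edge.

Suppose instead that a subarc of $\ell$ and two segments of $D$ issuing
from a crossing bound a triangle whose interior is disjoint from
$D\cup\ell$. To \emph{slide} $\ell$ is to move this subarc across the
triangle and just past the crossing.
\end{dfn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick] (-0.9,0.6)--(0.9,0.6);
\draw[dashed] (-0.9,0)--(0.9,0);
\draw[dotted,thick] (0,0)--(0,0.6);
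\node[right] at (0,0.3) {\small$\eta$};
\node[left] at (-0.9,0) {\small$\ell$};
\draw[->] (1.15,0.4)--(1.85,0.4);
\node[above] at (1.5,0.4) {\small push};
\begin{scope}[xshift=3cm]
\draw[thick] (-0.9,0.6)--(0.9,0.6);
\draw[dashed,rounded corners=4pt]
 (-0.9,0)--(-0.2,0)--(-0.2,1)--(0.2,1)--(0.2,0)--(0.9,0);
\end{scope}
\begin{scope}[xshift=6.6cm]
\draw[thick] (-0.7,-0.25)--(0.7,1.15);
\draw[white,line width=5pt] (0.7,-0.25)--(-0.7,1.15);
\draw[thick] (0.7,-0.25)--(-0.7,1.15);
\draw[dashed] (-0.9,0)--(0.9,0);
\node[left] at (-0.9,0) {\small$\ell$};
\draw[->] (1.15,0.4)--(1.85,0.4);
\node[above] at (1.5,0.4) {\small slide};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw[thick] (-0.7,-0.25)--(0.7,1.15);
\draw[white,line width=5pt] (0.7,-0.25)--(-0.7,1.15);
\draw[thick] (0.7,-0.25)--(-0.7,1.15);
\draw[dashed] (-0.9,0.9)--(0.9,0.9);
\end{scope}
\end{tikzpicture}
\caption{Moving a cut}\label{F:1}
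\end{figure}

The first of our two lemmas says that an inserted word can follow the cut,
at the price of being conjugated.

\begin{lem}\label{lem:1}
Let $\ell'$ be obtained from a cut $\ell$ of $D$ by pushes and slides, and
let $w$ be a collapsible word on $n=|\ell\cap D|$ strands. Then
$D[\ell,w]\nearrow D[\ell',w']$ for some collapsible word $w'$.
\end{lem}

\begin{proof}
It is enough to treat one slide or one push.

For a slide, let $s=\sigma_i^{\pm1}$ be the crossing that is passed. If it
lies below $\ell$, then $D[\ell,w]$ reads $ws$ near $\ell$. One $\Tup$
move changes this to $s(\bar sws)$, so we take $w'=\bar sws$. If it lies
above $\ell$, we change $sw$ to $(sw\bar s)s$ and take $w'=sw\bar s$.

A push along $\eta$ is the same, up to isotopy of the plane, as keeping
$\ell$ fixed and dragging a finger of the edge along $\eta$ and through
$\ell$. Let the two new strands through $\ell$ be those numbered $i+1$ and
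$i+2$. Let $g$ be the word on $n+2$ strands which carries this pair, side
by side, to the far right, passing over the $n-i$ strands in its way.
Regard $w$ as a word on the first $n$ of the $n+2$ strands, and put
$w'=gw\bar g$. In $D[\ell',w']$ the finger passes over $n-i$ strands, runs
along the right of $w$ without touching it, and passes back over $n-i$
strands, as in Figure~\ref{F:2}. It can therefore be grown from
$D[\ell,w]$ by $2(n-i)$ moves of type $\Tup$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\clip (-0.6,-1.8) rectangle (2.6,1.7);
\draw[thick] (0,-1.8)--(0,1.7) (1.2,-1.8)--(1.2,1.7);
\draw[thick,fill=white] (-0.3,-0.3) rectangle (1.5,0.3);
\node at (0.6,0) {$w$};
\draw[thick,double,double distance=5pt,line cap=round] (0.6,2.1)--(0.6,1.3);
\end{scope}
\node at (0.6,-2.2) {\small$D[\ell,w]$};
\node at (3,0) {$\nearrow$};
\begin{scope}[xshift=4.8cm]
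\begin{scope}
\clip (-0.6,-1.8) rectangle (2.6,1.7);
\draw[thick] (0,-1.8)--(0,1.7) (1.2,-1.8)--(1.2,1.7);
\draw[white,line width=11pt,rounded corners=6pt]
 (0.6,2.1)--(0.6,1.1)--(2,0.6)--(2,-0.6)--(0.6,-1.1)--(0.6,-1.5);
\draw[thick,double,double distance=5pt,line cap=round,rounded corners=6pt]
 (0.6,2.1)--(0.6,1.1)--(2,0.6)--(2,-0.6)--(0.6,-1.1)--(0.6,-1.5);
\draw[thick,fill=white] (-0.3,-0.3) rectangle (1.5,0.3);
\node at (0.6,0) {$w$};
\end{scope}
\node at (2.6,0.85) {\small$g$};
\node at (2.6,-0.85) {\small$\bar g$};
\node at (0.9,-2.2) {\small$D[\ell',gw\bar g]$};
\end{scope}
\end{tikzpicture}
\caption{The effect of a push, with $n=2$ and $i=1$}\label{F:2}
\end{figure}

We are not allowed to undo a push. The second lemma says that, even so,
the cut can be brought next to any move.

\begin{lem}\label{lem:2}
Let $\ell$ be a cut of $D$, and consider an $\Omega_2$ or $\Omega_3$ move
on $D$. By pushes and slides, $\ell$ can be changed to a cut $\ell'$ such
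that the move takes place, as in \eqref{eq:uv}, in a rectangle which meets
$\ell'$ exactly in its top or bottom side.
\end{lem}

\begin{proof}
The move takes place in an arbitrarily small neighbourhood of a set $K$.
For an $\Tup$ move, $K$ is an arc which crosses a face and joins the two
strands involved. Otherwise $K$ is a closed face, a bigon or a triangle.
We first make $\ell$ disjoint from $K$.

If $K$ is an arc, we may assume that $\ell$ meets it transversely in
interior points. Take the intersection point nearest to one end of $K$,
and push $\ell$ along $K$ from that point to that end. This removes one
intersection point, and we repeat until none is left.

If $K$ is a face, then $\ell\cap K$ consists of finitely many disjoint
chords. Call a chord \emph{returning} if its ends lie on the same side of
$K$. Suppose that a side $e$ has a returning chord. Choose an arc $\eta$
in $K$, transverse to $\ell$, from such a chord to a side other than $e$.
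After discarding an initial segment, we may assume that $\eta$ meets the
returning chords of $e$ only at its starting point. If $\eta$ meets any
other chord, then the first one it meets has an end on a side other than
$e$. In that case, stop $\eta$ just short of this chord and continue
alongside the chord to that side. Now push $\ell$ along $\eta$. This
replaces one returning chord by two chords that are not returning, and
leaves the others alone. So we can get rid of all returning chords.

Every chord now joins two different sides. Since $K$ has at most three
sides, every chord cuts off a corner of $K$. An innermost chord at a
corner can be slid past the crossing there, and this takes it out of $K$.
We repeat until no chords are left.

In both cases we can now perform the move in a rectangle $Q$ disjoint
from $\ell$. Choose an embedded arc which starts on $\ell$, is otherwise
disjoint from $\ell\cup Q$, and finishes by running alongside the whole
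top side of $Q$. Take it transverse to $D$ and away from the crossings.
Dragging a thin finger of $\ell$ along this arc is a sequence of pushes,
one for each point where the arc meets $D$. Let $\ell'$ be the result, and
extend $Q$ slightly to meet it. Straightening $\ell'$ may turn $Q$ upside
down, which preserves the form \eqref{eq:uv} of the move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:1}, it suffices to show that if $D_1$ and $D_2$
are regularly isotopic, then they are joined by three blocks of moves of
types $\Tup$, $\Omega_3$, $\Tdown$. Let $D_1=E_0,E_1,\dots,E_m=D_2$ be
diagrams, each obtained from the one before by an $\Omega_2$ or $\Omega_3$
move. We show by induction on $k$ that
\begin{equation}\label{eq:ind}
D_1\nearrow E_k[\ell_k,w_k]
\end{equation}
for some cut $\ell_k$ of $E_k$ and some collapsible word $w_k$. For $k=0$,
take any cut and the empty word.

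Suppose that \eqref{eq:ind} holds for some $k<m$. By Lemmas~\ref{lem:1}
and~\ref{lem:2}, we may change $\ell_k$ and $w_k$, keeping \eqref{eq:ind},
so that the move from $E_k$ to $E_{k+1}$ replaces a word $u$ by a word $v$
immediately below or above $\ell_k$. Put $\ell_{k+1}=\ell_k$. If the move
lies below the cut, then $E_k[\ell_k,w_k]$ reads $w_ku$ there, and
\[
w_k\,u\ \nearrow\ (w_k\,u\,\bar v)\,v .
\]
The resulting diagram is $E_{k+1}[\ell_{k+1},w_{k+1}]$, where
$w_{k+1}=w_ku\bar v$. If the move lies above the cut, we use
$uw_k\nearrow v(\bar vuw_k)$ and put $w_{k+1}=\bar vuw_k$. In either case
$w_{k+1}$ is a product of two collapsible words, and the induction is
complete.

Thus $\Tup$ moves take $D_1$ to $D_2[\ell_m,w_m]$. Collapsing $w_m$ takes
this diagram to $D_2$ by $\Omega_3$ moves followed by $\Tdown$ moves.
\end{proof}

The proof gives slightly more than the theorem states. The word $w_m$ is
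built by products and conjugation from one factor $u\bar v$ or $\bar vu$
for each move of the given regular isotopy, and the $\Omega_3$ moves that
collapse it act on the disjoint subwords $u$. So the sorted sequence has
exactly as many $\Omega_3$ moves as that regular isotopy, and these moves
take place in pairwise disjoint discs. In particular, they can all be made
simultaneously.

\begin{thebibliography}{9}

\bibitem{Bi} J.\,S. Birman, \emph{On the stable equivalence of plat
representations of knots and links}, Canad. J. Math. 28 (1976) 264--290.

\bibitem{Co} A. Coward, \emph{Ordering the Reidemeister moves of a
classical knot}, Algebr. Geom. Topol. 6 (2006) 659--671; arXiv:0903.1789.

\bibitem{Go} J. Gold, \emph{A bound for orderings of Reidemeister moves},
Algebr. Geom. Topol. 13 (2013) 3099--3110.

\bibitem{Ka} L.\,H. Kauffman, \emph{An invariant of regular isotopy},
Trans. Amer. Math. Soc. 318 (1990) 417--471.

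\bibitem{LS} R.\,C. Lyndon and P.\,E. Schupp, \emph{Combinatorial group
theory}, Springer, Berlin (1977).

\bibitem{Re} K. Reidemeister, \emph{Elementare Begr\"undung der
Knotentheorie}, Abh. Math. Sem. Univ. Hamburg 5 (1927) 24--32.

\bibitem{Sa} K. Sasaki, \emph{On ordered sequences for link diagrams with
respect to Reidemeister moves I and III}, arXiv:2205.06490.

\bibitem{Tr} B. Trace, \emph{On the Reidemeister moves of a classical
knot}, Proc. Amer. Math. Soc. 89 (1983) 722--724.

\end{thebibliography}

\end{document}
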